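\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\db}{\bar\partial}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Analytic torsion]{Analytic torsion and degenerations with several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In a smooth family of compact K\"ahler manifolds, the holomorphic analytic
torsion is a smooth function of the parameter as long as the cohomology does
not jump \cite{bgs}. To use it on a moduli space one also needs its behavior
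at the boundary. For curves acquiring nodes this problem was treated over a
base of any dimension by Bismut and Bost \cite{bb} and by Wolpert \cite{wol}.
For arbitrary degenerations the general results concern one-parameter
families. They do not give an estimate near a point of a larger base, because
the exponents and the constants depend on the curve along which the point is
approached. We determine the torsion and the small eigenvalues, up to bounded
factors, for projective families with induced metrics. There is no restriction
on the dimension of the base, on the singular fibers, or on the curvature of
the coefficient bundle.

Fix a complex projective manifold $Z$ with a K\"ahler form $\omega$, and a
Hermitian holomorphic vector bundle $E$ on $Z$. For a compact submanifold
$X\subset Z$ of dimension $n$, let
$\lambda_{q,1}(X)\leq\lambda_{q,2}(X)\leq\ldots$ be the positive eigenvalues of
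$\Box=\db\db^*+\db^*\db$ on $E$-valued $(n,q)$-forms. The analytic torsion is
\[ \tau(X)=\exp\Big(-\sum_q(-1)^q q\,\zeta_q'(0)\Big),\qquad
\zeta_q(s)=\sum_l\lambda_{q,l}(X)^{-s}. \]
By Serre duality this also covers $(0,q)$-forms with values in any Hermitian
bundle on $Z$.

Let $B$ be a projective variety, $B^\circ\subset B$ a nonsingular dense open
subset, and $\cX\subset Z\times B^\circ$ a closed subvariety which is smooth
over $B^\circ$, with connected fibers $X_b$ of dimension $n$. The basic
examples are components of the Hilbert scheme of $Z=\bP^N$, and the smooth
fibers of a morphism $Z\to B$.

Near a point of a simple normal crossing divisor $D$ we use \emph{adapted
coordinates} $t_1,\ldots,t_r$: they are centered at the point,
$D=\{t_1\cdots t_k=0\}$, and $|t_i|<1/3$. For $i\leq k$ put
$L_i=-\log|t_i|$, and write $|t|^{2a}=\prod_{i\leq k}|t_i|^{2a_i}$ and
$L^\kappa=\prod_{i\leq k}L_i^{\kappa_i}$. A \emph{logarithmic polynomial} is a
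finite sum
\[ P=L^{\kappa_0}+\sum_j|g_j(t)|^2L^{\kappa_j},\qquad
g_j\ \mbox{holomorphic},\quad\kappa_j\in\bZ_{\geq0}^k. \]
We write $\varphi\asymp\psi$ if $C^{-1}\psi\leq\varphi\leq C\psi$ for a
constant $C$.

\begin{thm}\label{thm-main}
There exist a generically finite surjective morphism $B'\to B$ from a
nonsingular projective variety, and a simple normal crossing divisor
$D\subset B'$ whose complement $U$ lies over $B^\circ$, such that the following
holds for $b\in U$ near any given point of $B'$.
\begin{itemize}
\item[(i)] For some $a\in\bQ^k$ and logarithmic polynomials $P,Q$,
\[ \tau(X_b)\asymp|t|^{2a}\,P/Q. \]
\item[(ii)] Each function $\min(\lambda_{q,l}(X_b),1)$ satisfies an estimate of
the same form, with $a\in\bZ^k$. For all but finitely many $(q,l)$ these
functions have a common positive lower bound on $U$.
\end{itemize}
\end{thm}

A logarithmic polynomial lies between $1$ and a constant times a power of
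$L_1\cdots L_k$. Hence the exponents in (i) are unique, and they depend only on
the components of $D$. This gives:

\begin{cor}
There is a unique $\bQ$-divisor $\sum a_iD_i$ supported on $D$ such that,
locally on $B'$,
\[ \log\tau(X_b)=\sum a_i\log|t_i|^2+O\Big(1+\sum\log L_i\Big). \]
\end{cor}

The theorem can be applied again to the closure of the complement of the image
of $U$ in $B^\circ$. By Noetherian induction, finitely many formulas of this
kind account for all connected submanifolds of $Z$ with a given Hilbert
polynomial.

The Quillen metric satisfies a stronger statement, for a larger class of
coefficients. Let $G\to Z$ be the Grassmann bundle of $n$-planes in $TZ$, and
$\cT$ the tautological bundle with its induced metric. The Gauss map lifts $X_b$
to a submanifold $\hat X_b\subset G$, on which $\cT$ restricts to $TX_b$. A
Hermitian holomorphic bundle $V$ on $G$, such as $\Lambda^p\cT^*\otimes E$,
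defines an algebraic line bundle $\lambda(V)$ on $B^\circ$ with fibers
$\bigotimes_q\det H^q(\hat X_b,V)^{(-1)^q}$ \cite{km}. Its Quillen metric
$\|\cdot\|_Q^2$ is the $L^2$-metric $\|\cdot\|^2_{L^2}$ multiplied by the
torsion of $V|_{\hat X_b}$.

\begin{thm}\label{thm-quillen}
Let $M$ be a nonsingular projective variety, $U\subset M$ the complement of a
simple normal crossing divisor, and $U\to B^\circ$ a morphism. Assume that
\begin{itemize}
\item[$(*)$] the closure of $\bigcup_{b\in U}\hat X_b\times\{b\}$ in
$G\times M$ has $n$-dimensional fibers over $M$.
\end{itemize}
Let $\sigma$ be an algebraic frame of $\lambda(V)$ on the intersection of $U$
with a Zariski neighborhood of $p\in M$. Then for some $a\in\bQ^k$ the function
$\log\|\sigma\|_Q^2-\sum a_i\log|t_i|^2$ extends continuously to a neighborhood
of $p$.
\end{thm}

Condition $(*)$ can always be achieved by blowing up $M$ outside $U$: it is
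enough to resolve the rational map from $M$ to the Hilbert scheme of $G$.
Without blowing up, the conclusion already fails for plane conics
(Section~\ref{sec-ex}). For semistable families (Definition~\ref{dfn-ss}) no
blowup is needed. We thus obtain the following analogue of the Bismut--Bost
theorem in any relative dimension.

\begin{cor}\label{cor-ss}
Let $f:Y\to M$ be semistable with connected fibers. Choose a K\"ahler metric on
$Y$ and a Hermitian holomorphic bundle $\xi$ on $Y$. Then the Quillen metric on
$\det Rf_*\xi$ is locally $|t|^{2a}$ times a continuous metric, with
$a\in\bQ^k$.
\end{cor}

Over a curve, for metrics induced from a nonsingular total space,
Theorem~\ref{thm-quillen} is due to Yoshikawa \cite{y1}, following Bismut
\cite{bis}. We use his result in the proof. Yoshikawa \cite{y2} also found the
asymptotics of the torsion in one-parameter families when $E$ is Nakano
semipositive; in that case his expansion is finer than an estimate up to
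bounded factors. Farber \cite{far} studied the singularities caused by jumping
cohomology when the manifold stays smooth. One-parameter results for the
sheaves $\Omega^p$ are due to Eriksson, Freixas i Montplet and Mourougane
\cite{efm, ef}. The small eigenvalues of the Laplacian on functions, again over
a curve, were found by Dai and Yoshikawa \cite{dy} and by Cao \cite{cao}.

\subsection{Sketch of the proof}
We first replace the Dolbeault complex of $X$ by a finite dimensional Koszul
complex of holomorphic $n$-forms. The two are homotopy equivalent, with bounds
that do not depend on $X$ at all. By the argument of Gromov and Shubin
\cite{grs}, they have comparable small eigenvalues and comparable norms on
cohomology.

The Koszul complex, with its norms, is unchanged when $X$ is replaced by a
birational model. So we may compute it on a semistable reduction of the whole
compactified family. Such reductions were used by Karu \cite{kar} to treat all
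one-parameter limits together, and by Takayama \cite{tak} to expand fiber
integrals. An expansion of each entry of a Gram matrix does not control its
determinant, because of cancellation. We show instead that the whole Hermitian
form is comparable to a finite sum of squares with logarithmic weights. The
Cauchy--Binet formula then involves no cancellation.

It remains to estimate the Quillen metric. Under $(*)$ its curvature has
continuous potentials. This determines the metric up to a pluriharmonic
function on a punctured polydisc, and such a function can be tested on curves.

\section{Preliminaries}

Varieties are irreducible and defined over $\bC$. We normalize $dd^c$ by
$dd^c\log|t|^2=\delta_0$.

\subsection{Logarithmic sums}
Let $M$ be a nonsingular projective variety, $D$ a simple normal crossing
divisor, and $U=M\setminus D$. A \emph{modification} of $(M,U)$ is a birational
morphism $M'\to M$ from a nonsingular projective variety which is an
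isomorphism over $U$, and such that $M'\setminus U$ is again a simple normal
crossing divisor.

\begin{dfn}
A function $\varphi:U\to(0,\infty)$ is a \emph{logarithmic sum} if near every
point of $M$
\[ \varphi\asymp\sum_j|g_j|^2L^{\kappa_j}, \]
where the sum is finite, $\kappa_j\in\bZ^k_{\geq0}$, and the $g_j$ are
meromorphic with poles in $D$. A family $(h_b)_{b\in U}$ of semipositive
Hermitian forms on $\bC^m$ is \emph{logarithmic} if near every point of $M$
\[ h_b(c)\asymp\sum_j|g_j(b)\cdot c|^2L^{\kappa_j} \]
uniformly in $b$ and $c\in\bC^m$, where now the $g_j$ are row vectors of such
functions.
\end{dfn}

Both properties are preserved by modifications. Indeed, $t_i$ pulls back to a
unit times a monomial $\prod (t'_j)^{d_j}$, so $L_i\asymp1+\sum d_jL_j'$.

Sums and products of logarithmic sums are logarithmic sums. We have
$\max(x,y)\asymp x+y$ and $\min(x,y)\asymp xy/(x+y)$. Therefore the functions
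comparable to a quotient of two logarithmic sums are closed under products,
quotients, maxima and minima.

\begin{lem}\label{lem-normal}
Given finitely many logarithmic sums, there is a modification on which each of
them is locally comparable to $|t|^{2a}P$, with $a\in\bZ^k$ and $P$ a
logarithmic polynomial.
\end{lem}

{\bf Proof.} The conclusion is preserved by further modifications, so we may
consider a single function $\varphi$. A local expression for $\varphi$ gives a
fractional ideal $I=(g_j)$, which is trivial on $U$ because $\varphi>0$.

For two local expressions, the functions $\sum|g_j|^2$ and $\sum|g'_j|^2$ agree
up to powers of logarithms. Hence they have the same order along every arc not
contained in $D$. By the valuative criterion \cite{lt}, the two ideals have the
same integral closure. These integral closures are coherent, and they glue to a
fractional ideal on $M$, which is algebraic by GAGA.

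Choose a modification on which this ideal becomes invertible, locally generated
by a monomial $t^a$. The functions $g_j/t^a$ are then holomorphic, and they
generate an ideal whose integral closure is the unit ideal. So one of them is a
unit. \qed

\begin{lem}\label{lem-lin}
Let $h$ and $h'$ be logarithmic families of forms on $\bC^m$, with $h$ positive
definite and $h'$ of constant rank $\rho$. Write
\[ \det(xh+h')=\sum_{l=0}^{\rho}e_l\,x^{m-l}. \]
Then $e_0,\ldots,e_\rho$ are logarithmic sums. For $1\leq l\leq\rho$, the
$l$-th largest eigenvalue of $h'$ with respect to $h$ is comparable to
$e_l/e_{l-1}$.
\end{lem}

{\bf Proof.} Let $\mu_1\geq\ldots\geq\mu_\rho>0$ be the nonzero eigenvalues.
Then $e_l$ is $\det h$ times their $l$-th elementary symmetric function, so
$e_l\asymp\mu_1\cdots\mu_l\det h$. This proves the second statement. By the
min-max principle it also shows that $e_l$ changes by a bounded factor when $h$
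and $h'$ are replaced by comparable forms.

We may therefore assume locally that $h=\sum|g_j\cdot c|^2L^{\kappa_j}$ and
$h'=\sum|g'_j\cdot c|^2L^{\kappa'_j}$. By the Cauchy--Binet formula, $e_l$ is a
sum over all choices of $m-l$ rows $g_j$ and $l$ rows $g_j'$. Each term is the
squared modulus of the determinant of these rows, times the product of their
weights. \qed

\subsection{Semistable reduction and $L^2$-norms}

\begin{dfn}\label{dfn-ss}
Let $f:Y\to M$ be a surjective morphism of nonsingular projective varieties,
and $D\subset M$ a simple normal crossing divisor. We call $f$
\emph{semistable} if the following holds for every $p\in M$ and
$y\in f^{-1}(p)$. Given adapted coordinates $t$ at $p$, there are coordinates
$z$ centered at $y$ in which
\[ t_i=\prod_{j\in J_i}z_j,\qquad i=1,\ldots,r. \]
Here the sets $J_i$ are disjoint and nonempty, and $|J_i|=1$ for $i>k$.
\end{dfn}

The next theorem was proved by Adiprasito, Liu and Temkin \cite{alt}, building
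on the weak semistable reduction of Abramovich and Karu \cite{ak}.

\begin{thm}\label{thm-ssr}
Let $X\to B$ be a surjective morphism of projective varieties whose generic
fiber is geometrically integral. After a generically finite surjective base
change $B_1\to B$, the main component of $X\times_BB_1$ is birationally
dominated by a variety $Y$ which is semistable over $B_1$. \qed
\end{thm}

If $F$ is a Hermitian bundle on an $n$-dimensional manifold, the $L^2$-norm of
an $F$-valued $(n,0)$-form is defined without a metric on the manifold. It is
invariant under pullback by birational morphisms.

\begin{lem}\label{lem-gram}
Let $f:Y\to M$ be semistable, $F$ a Hermitian holomorphic bundle on $Y$, and
$s_1,\ldots,s_m$ holomorphic sections of $K_{Y/M}\otimes F$ over a neighborhood
of $p\in M$. There are finitely many holomorphic row vectors $g_j(t)$ and
exponents $\kappa_j\in\bZ^k_{\geq0}$ such that
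\[ \Big\|\sum c_\nu s_\nu\Big\|^2_{L^2(Y_t)}\asymp
\sum_j|g_j(t)\cdot c|^2L^{\kappa_j}, \]
uniformly for $c\in\bC^m$ and $t\notin D$ near $p$.
\end{lem}

{\bf Proof.} Fix $y\in f^{-1}(p)$ and coordinates $z$ as in
Definition~\ref{dfn-ss}. The bundle $K_{Y/M}$ has a local generator $\eta$
which on the fibers is the product of the forms $dz_j/z_j$, for all but one $j$
in each $J_i$, and of the forms $dz_j$, for $j\notin\bigcup J_i$. Trivialize
$F$ near $y$. Each component of $\sum c_\nu s_\nu$ has the form
$(g(z)\cdot c)\,\eta$, where $g$ is a row vector, holomorphic near a closed
polydisc $\Delta_\rho$ of radius $\rho$. Put
\[ I_\rho(t,c)=\int_{Y_t\cap\Delta_\rho}|g\cdot c|^2|\eta|^2. \]
We will find $0<\rho'\leq\rho$ and a finite sum $\Sigma(t,c)$ of the required
form such that, for small $t$,
\begin{equation}\label{eq-sandwich}
C^{-1}I_{\rho'}\leq\Sigma\leq CI_\rho.
\end{equation}
This implies the lemma: finitely many of the smaller polydiscs cover
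$f^{-1}(p)$, hence all nearby fibers, and we add the inequalities.

Call a monomial $z^\alpha$ \emph{reduced} if it is not divisible by any $t_i$,
that is, if its support $S$ contains no $J_i$. There is a unique expansion
\[ g=\sum_{\alpha\ \mathrm{reduced}}g_\alpha(t)\,z^\alpha. \]
The compact torus of diagonal rotations that fix all the $t_i$ preserves
$Y_t\cap\Delta_\rho$ and the measure $|\eta|^2$. Distinct reduced monomials
transform by distinct characters, so they are orthogonal.

Their norms satisfy, for fixed $\alpha$ and small $t$,
\begin{equation}\label{eq-monomial}
\int_{Y_t\cap\Delta_\rho}|z^\alpha|^2|\eta|^2\asymp L^{\kappa(S)},\qquad
\kappa(S)_i=|J_i\setminus S|-1.
\end{equation}
To see this, note that the integral is a constant times a product over
$i\leq k$. Put $u_j=\log(\rho/|z_j|)$. The $i$-th factor is a constant times
the integral of $\exp(-2\sum_{J_i}\alpha_ju_j)$ over the simplex $u_j\geq0$,
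$\sum_{J_i}u_j=\ell_i$, where $\ell_i=L_i+|J_i|\log\rho$. Integrating out the
variables in $J_i\setminus S$ leaves a constant times
\[ \int\exp\Big(-2\sum\alpha_ju_j\Big)\Big(\ell_i-\sum u_j\Big)^{\kappa(S)_i}du, \]
where $j$ runs over $J_i\cap S$, $u_j\geq0$ and $\sum u_j\leq\ell_i$. All these
$\alpha_j$ are positive, so the result is comparable to $L_i^{\kappa(S)_i}$.

For each support $S$, the vectors $g_\alpha$ with $\alpha$ of support $S$
generate a submodule of $\bC\{t\}^m$. It is generated by finitely many of them,
say those with $\alpha\in A_S$. Define
\[ \Sigma(t,c)=\sum_S\sum_{\alpha\in A_S}|g_\alpha(t)\cdot c|^2L^{\kappa(S)}. \]
Orthogonality and (\ref{eq-monomial}) give the second inequality in
(\ref{eq-sandwich}).

For the first one, let $z^S=\prod_{j\in S}z_j$ and write
$g=\sum_Sz^Sg^S(t,z_S)$, grouping the terms by their support. The coefficients
of $g^S$ are among those of $g$, so $g^S$ is a convergent series in the
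independent variables $t$ and $z_S=(z_j)_{j\in S}$. Its truncations in $z_S$
lie in the submodule of $\bC\{t,z_S\}^m$ generated by the $g_\alpha$,
$\alpha\in A_S$. By Krull's intersection theorem, so does $g^S$. Hence on a
smaller polydisc $\Delta_{\rho'}$ we have, for all $c$,
\[ |g\cdot c|^2\leq C\sum_S|z^S|^2\sum_{\alpha\in A_S}|g_\alpha(t)\cdot c|^2. \]
Now integrate over the fiber and apply (\ref{eq-monomial}) to $z^S$. \qed

\subsection{A finite model for the Dolbeault complex}\label{sec-model}
Choose a line bundle $H$ on $Z$, generated by sections $x_0,\ldots,x_N$, with a
metric of positive curvature. Replacing $H$ by a power, we may assume that the
curvature of $E\otimes H^j$ is at least $\omega\otimes\mathrm{Id}$, in the sense
of Nakano, for every $j\geq1$. Put
\[ F^j=E\otimes H^{j+1}\otimes\Lambda^{j+1}\bC^{N+1},\qquad-1\leq j\leq N. \]
Exterior multiplication $\delta$ by $x=(x_0,\ldots,x_N)$ gives the exact Koszul
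complex
\[ 0\to E=F^{-1}\to F^0\to\ldots\to F^N\to0. \]

Let $X\subset Z$ be a compact submanifold of dimension $n$. The curvature
inequality persists on $X$. So the Bochner--Kodaira--Nakano formula
(Chapter~VII, \cite{dem}) gives
\begin{equation}\label{eq-nakano}
\Box\geq1\quad\mbox{on $F^j$-valued $(n,q)$-forms},\qquad j\geq0,\ q\geq1.
\end{equation}
In particular, the cohomology of $K_X\otimes E$ is computed by the complex
\[ W^j(X)=H^0(X,K_X\otimes F^j),\qquad0\leq j\leq N, \]
with differential $\delta$. We give it the $L^2$-norms. Let
$\lambda^W_{q,1}(X)\leq\lambda^W_{q,2}(X)\leq\ldots$ be the positive eigenvalues
of $\delta\delta^*+\delta^*\delta$ on $W^q(X)$, followed by $\infty$ when they
run out.

\begin{thm}\label{thm-model}
We have
\[ \min(\lambda_{q,l}(X),1)\asymp\min(\lambda^W_{q,l}(X),1). \]
The $L^2$-norm on $H^q(X,K_X\otimes E)$ is comparable to the quotient norm on
$H^q(W^\bullet(X))$. The constants are independent of $X$, $q$ and $l$.
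\end{thm}

{\bf Proof.} On a complex of inner product spaces with differential $d$ we use
the graph norm $\|u\|+\|du\|$. We call an operator \emph{bounded} if it is
bounded for the graph norms by a constant independent of $X$. Let $A^{j,q}$ be
the space of smooth $F^j$-valued $(n,q)$-forms on $X$. We multiply $\delta$ by
$(-1)^q$, so that it anticommutes with $\db$. Let $T$ be the total complex of
$(A^{j,q})_{j,q\geq0}$, with $d=\db+\delta$. Since $\delta$ is bounded in $L^2$,
the graph norms of $d$ and $\db$ are uniformly equivalent.

We claim that the natural maps
\[ A^{-1,\bullet}\to T\leftarrow W^\bullet \]
have bounded homotopy inverses, with bounded homotopies. It suffices to find
bounded contractions of their mapping cones, because the homotopy inverse and
the two homotopies are blocks of such a contraction.

The first cone is the total complex of $(A^{j,q})_{j\geq-1}$. The Koszul
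complex has a $C^\infty$ contraction on $Z$, namely the pointwise adjoint of
$\delta$ divided by $|x|^2$. It induces an operator $\theta$ with
$\delta\theta+\theta\delta=1$. This operator is bounded, since the contraction
and its derivative are bounded on $Z$.

The second cone is obtained by adding the row $A^{j,-1}=W^j$, $j\geq0$, to $T$.
Here we let $\theta$ be the orthogonal projection to $W^j$ on $A^{j,0}$, and
$\db^*\Box^{-1}$ on $A^{j,q}$ for $q\geq1$. This contracts the columns. It is
bounded: $\|\theta u\|\leq\|u\|$ by (\ref{eq-nakano}), and $\db\theta$ is an
orthogonal projection.

In both cases $d\theta+\theta d=1+R$, where $R$ is bounded and commutes with
$d$. It lowers $j$ by one in the first case and raises $j$ by one in the
second, so $R^{N+2}=0$. Thus $\theta(1+R)^{-1}$ is a bounded contraction, which
proves the claim.

Now let $A,A'$ be the complexes $A^{-1,\bullet}$ and $W^\bullet$, in either
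order. By the claim there are chain maps $f:A\to A'$, $g:A'\to A$ and a
homotopy $K$ with $1=gf+dK+Kd$, all bounded by some $C\geq1$. On cohomology
they induce, up to sign, the isomorphism given by the Koszul resolution. The
graph norm of a closed element is its norm, so the statement about cohomology
follows.

Let $\|\cdot\|_*$ be the quotient norm on $A^q/dA^{q-1}$, and put
\[ \nu_{q,l}(A)=\inf_\Lambda\ \sup_{0\neq u\in\Lambda}\|du\|^2/\|u\|_*^2, \]
where $\Lambda$ runs over the $l$-dimensional subspaces of this quotient. We
have $\|dfu\|=\|fdu\|\leq C\|du\|$, and therefore
\[ \|u\|_*\leq\|gfu\|_*+\|Kdu\|\leq C\|fu\|_*+2C^2\|du\|. \]
Suppose that $\|du\|\leq\epsilon\|u\|_*$ on $\Lambda$, with
$\epsilon\leq1/(4C^2)$. Then $\|u\|_*\leq2C\|fu\|_*$ on $\Lambda$. So $f$ is
injective on $\Lambda$, and $\|dfu\|\leq2C^2\epsilon\|fu\|_*$. It follows that
\[ \min(\nu_{q,l}(A'),1)\leq16C^4\min(\nu_{q,l}(A),1). \]

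By Hodge theory, the sequence $\nu_{q,l}$ consists of $\dim H^q$ zeros followed
by the positive eigenvalues of $d^*d$ in degree $q$. The number of zeros is the
same for both complexes. Finally, the positive spectrum of the Laplacian in
degree $q$ is the union of the positive spectra of $d^*d$ in degrees $q$ and
$q-1$. \qed

\subsection{Quillen metrics}
We need the curvature and anomaly formulas of Bismut, Gillet and Soul\'e
\cite{bgs}. In the second formula the Bott--Chern class is written as an
integral over $\bP^1$.

\begin{thm}\label{thm-bgs}
\begin{itemize}
\item[(i)] Let $f:X\to U$ be a smooth projective morphism of manifolds, with a
smooth family of K\"ahler metrics on the fibers, and let $\xi$ be a Hermitian
holomorphic bundle on $X$. The Quillen metric on $\det Rf_*\xi$ is smooth, and
a local holomorphic frame $\sigma$ satisfies
\[ -dd^c\log\|\sigma\|_Q^2=\big[f_*\big(\Td(T_{X/U})\ch(\xi)\big)\big]^{(1,1)}. \]
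\item[(ii)] Let $g_0,g_\infty$ be K\"ahler metrics on a compact manifold $X$,
and $\xi$ a Hermitian holomorphic bundle. Give the pullback of $TX$ to
$X\times\bP^1$ the metric $g_s=(g_0+|s|^2g_\infty)/(1+|s|^2)$. The logarithm of
the ratio of the two Quillen metrics $\|\cdot\|_Q^2$ is, up to sign,
\[ \int_{X\times\bP^1}\log|s|^2\,\Td(TX,g_s)\ch(\xi). \]
\end{itemize}
\end{thm}

The one-parameter case is Yoshikawa's theorem (Theorem 1.1, \cite{y1}). He
expresses the number $a$ below as an integral of characteristic classes.

\begin{thm}\label{thm-yos}
Let $f:Y\to C$ be a surjective holomorphic map from a connected compact
K\"ahler manifold to a compact Riemann surface, and $\xi$ a Hermitian
holomorphic bundle on $Y$. Give the smooth fibers the induced metrics. If $t$
is a coordinate centered at a point of $C$, and $\sigma$ is a local frame of
$\det Rf_*\xi$ there, then $\log\|\sigma\|_Q^2-a\log|t|^2$ is continuous for
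some $a\in\bQ$. \qed
\end{thm}

By a \emph{characteristic form} we mean a polynomial with rational coefficients
in the Chern forms of Hermitian holomorphic bundles. For powers of a K\"ahler
form, potentials of the following kind were used by Varouchas \cite{var}.

\begin{lem}\label{lem-pot}
Let $\Phi$ be a characteristic form of type $(n+1,n+1)$ on a projective
manifold, and $A$ a closed algebraic subset of dimension at most $n$. Then
$\Phi=dd^c\gamma$ near $A$, for a smooth real $(n,n)$-form $\gamma$.
\end{lem}

{\bf Proof.} The class of $\Phi$ is represented by an algebraic $\bQ$-cycle
$\Gamma$ of codimension $n+1$. By Chow's moving lemma we may assume that
$\Gamma$ is disjoint from $A$. There is a current $\gamma$, smooth outside
$\Gamma$, with $dd^c\gamma+\delta_\Gamma=\Phi$ (Theorem 1.3.5, \cite{gs}, and
the $\partial\db$-lemma). \qed

\section{Proof of the asymptotic formulas}

We start with the Quillen metric along a curve. Theorem~\ref{thm-yos} does not
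apply directly, because the metric coming from $Z$ degenerates on a resolution
of the total space.

\begin{lem}\label{lem-curve}
Let $C$ be a nonsingular projective curve, $C^\circ\to B^\circ$ a morphism from
a dense open subset, and $\sigma$ a nonzero rational section of the pullback of
$\lambda(V)$. If $t$ is a coordinate centered at a point $0\in C$, then
$\log\|\sigma\|_Q^2=a\log|t|^2+O(1)$ for some $a\in\bQ$.
\end{lem}

{\bf Proof.} Let $Y^\circ\subset G\times C^\circ$ be the family of Gauss lifts,
and $Y$ a resolution of its closure in $G\times C$ which is an isomorphism over
$C^\circ$. Choose a K\"ahler metric on $Y$. The relative tangent bundle $T$ of
$Y^\circ$ now has two metrics: $g_0$ induced from $Z$, and $g_\infty$ induced
from $Y$. For $g_\infty$ the statement follows from Theorem~\ref{thm-yos},
applied to the pullback of $V$. By Theorem~\ref{thm-bgs}~(ii) it remains to
prove the same estimate for
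\[ \beta(t)=\int_{X_t\times\bP^1}\log|s|^2\,\Phi,\qquad
\Phi=\big[\Td(T,g_s)\ch(V)\big]^{(n+1,n+1)}. \]

Over $Y^\circ\times\bP^1$, the map $v\otimes(s_0,s_1)\mapsto(s_0v,s_1v)$ embeds
$T\otimes\cO_{\bP^1}(-1)$ as a subbundle of the pullback of $TZ\oplus TY$. The
induced metric is the product of $g_s$, $s=s_1/s_0$, and the standard metric of
$\cO_{\bP^1}(-1)$. Resolve the corresponding rational section of a Grassmann
bundle over $Y\times\bP^1$. We get a nonsingular projective compactification
$\tilde Y\to Y\times\bP^1$ of $Y^\circ\times\bP^1$ to which $(T,g_s)$ extends as
a Hermitian holomorphic bundle. So $\Phi$ extends to a characteristic form on
$\tilde Y$.

Let $\pi:\tilde Y\to C$ be the projection. The function
$\beta=\pi_*(\log|s|^2\,\Phi)$ is locally integrable, and the
Poincar\'e--Lelong formula gives
\[ dd^c\beta=\pi_*(\Phi\wedge\delta_{\operatorname{div}s}). \]
Let $\Gamma$ be a component of $\operatorname{div}s$. If $\pi(\Gamma)=0$, then
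$\pi_*(\Phi\wedge\delta_\Gamma)=(\int_\Gamma\Phi)\,\delta_0$, and the
coefficient is rational. If $\Gamma$ dominates $C$, then its fiber $\Gamma_0$
has dimension $n$, so $\Phi=dd^c\gamma$ near $\Gamma_0$ by Lemma~\ref{lem-pot}.
Near $0$ we get an equality of currents
\[ \pi_*(\Phi\wedge\delta_\Gamma)=dd^c\int_{\Gamma_t}\gamma. \]
The last integral is bounded, because the cycles $\Gamma_t$ have constant
volume. Thus near $0$ the function $\beta$ is the sum of a rational multiple of
$\log|t|^2$, a bounded function, and a harmonic function. \qed

\medskip
{\bf Proof of Theorem~\ref{thm-quillen}.}
Let $\hat Y\subset G\times M$ be the closure in $(*)$. By Lemma~\ref{lem-pot},
\[ \big[\Td(\cT)\ch(V)\big]^{(n+1,n+1)}=dd^c\gamma \]
on a neighborhood of the fiber $\hat Y_p$ in $G$. The function
$\psi(b)=\int_{\hat X_b}\gamma$ is then defined for $b\in U$ near $p$. It
extends continuously to a neighborhood of $p$, by the continuity of fiber
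integrals for proper equidimensional maps to a manifold \cite{king}.

By Theorem~\ref{thm-bgs}~(i), the function $u=\log\|\sigma\|_Q^2+\psi$ is
pluriharmonic on a punctured polydisc $(\Delta^*)^k\times\Delta^{r-k}$.
Subtracting the periods of $d^cu$, we can write
\[ u=\sum_{i\leq k}a_i\log|t_i|^2+\operatorname{Re}g, \]
with real $a_i$ and $g$ holomorphic on the punctured polydisc.

We may assume that the coordinates are algebraic functions. Fix $i\leq k$, and
give the other coordinates any small nonzero values. The resulting disc is part
of an algebraic curve. By Lemma~\ref{lem-curve}, the harmonic function
$u-a\log|t_i|^2$ is bounded near its center for some $a\in\bQ$, so it extends
harmonically. Hence $a_i=a$, and the restriction of $g$ extends holomorphically
to the disc. This holds for all such discs, so the Laurent series of $g$
contains no negative power of $t_i$. Therefore $g$ is holomorphic at $p$, and
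\[ \log\|\sigma\|_Q^2-\sum a_i\log|t_i|^2=\operatorname{Re}g-\psi \]
is continuous. \qed

\medskip
{\bf Proof of Corollary~\ref{cor-ss}.}
Take $Z=Y$, and let $V$ be the pullback of $\xi$. We have to check $(*)$.
Locally $f$ is a product of maps to discs and of a constant map, and its Gauss
map is the product of their Gauss maps. So the closure of the graph is the
product of the closures. Each of these is equidimensional over its base, since
that base has dimension at most one. \qed

\medskip
{\bf Proof of Theorem~\ref{thm-main}.}
Apply Theorem~\ref{thm-ssr} to the closure of $\cX$ in $Z\times B$. We get a
semistable morphism $f:Y\to B_1$ and a morphism $Y\to Z$. Choose a dense affine
open subset $U\subset B_1$ which lies over $B^\circ$, avoids the divisor of
Definition~\ref{dfn-ss}, and is such that $Y_b\to X_b$ is birational for all
$b\in U$. Since $U$ is affine, its complement is a divisor.

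By (\ref{eq-nakano}) and base change, the complexes $W^\bullet(X_b)$ are the
fibers of a complex $\cW^\bullet$ of algebraic vector bundles on $U$. Shrinking
$U$, we may assume that the differentials have constant rank, and that each
$\cW^j$ has an algebraic frame $s^j_1,\ldots,s^j_{m_j}$. Define Hermitian forms
on $\bC^{m_j}$ by
\[ h_j(c)=\Big\|\sum c_\nu s^j_\nu\Big\|^2_{L^2(X_b)},\qquad
h_j'(c)=\Big\|\sum c_\nu\,\delta s^j_\nu\Big\|^2_{L^2(X_b)}. \]

These norms can be computed on $Y_b$. The sections $s_\nu^j$ and
$\delta s_\nu^j$ pull back to rational sections on $Y$ which are regular over
$U$. Near any point of $B_1$ they become regular after multiplication by a
power of a local equation of $B_1\setminus U$. So Lemma~\ref{lem-gram} applies
to them.

Blow up $B_1$ outside $U$ to obtain a nonsingular variety $B_2$ in which $U$
has simple normal crossing complement and $(*)$ holds. Pulling back the
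estimates of Lemma~\ref{lem-gram}, we see that $h_j$ and $h'_j$ are logarithmic
on $B_2$. Note that $(*)$ is preserved by further modifications.

(ii) The eigenvalues of $\delta^*\delta$ on $W^j(X_b)$ are those of $h_j'$ with
respect to $h_j$. By Lemma~\ref{lem-lin}, each positive one is comparable to a
quotient of logarithmic sums. The function $\min(\lambda^W_{q,l}(X_b),1)$ is
obtained from these eigenvalues and the constant $1$ by taking maxima and
minima. By Theorem~\ref{thm-model}, the function $\min(\lambda_{q,l}(X_b),1)$
is therefore comparable to a quotient of logarithmic sums as well. For
$l>m_q$ it is comparable to $1$, uniformly in $l$.

(i) Take $V=\det\cT^*\otimes E$. Then
$\lambda(V)=\bigotimes_j(\det\cW^j)^{(-1)^j}$, and this bundle has the
algebraic frame
\[ \sigma=\bigotimes_j(s^j_1\wedge\ldots\wedge s^j_{m_j})^{(-1)^j}. \]
Let $\varphi_j$ be $\det h_j$ times the product of the positive eigenvalues of
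$\delta^*\delta$ on $W^j(X_b)$. This is the coefficient $e_\rho$ of
Lemma~\ref{lem-lin}, so it is a logarithmic sum.

The complex $W^\bullet(X_b)$ is the orthogonal sum of its harmonic part and of
acyclic complexes $\bC\to\bC$, one for each positive eigenvalue of
$\delta^*\delta$. It follows that the squared norm of $\sigma$, for the quotient
norms on $H^\bullet(W^\bullet(X_b))$, is $\prod_j\varphi_j^{(-1)^j}$. By
Theorem~\ref{thm-model} this is comparable to $\|\sigma\|^2_{L^2}$. Hence
\[ \tau(X_b)\asymp\|\sigma\|_Q^2\,\prod_j\varphi_j^{(-1)^{j+1}}. \]

Only finitely many logarithmic sums occur in (i) and (ii). Let $B'\to B_2$ be a
modification as in Lemma~\ref{lem-normal} for all of them. By
Theorem~\ref{thm-quillen} we have $\|\sigma\|_Q^2\asymp|t|^{2a}$ locally on
$B'$, with $a\in\bQ^k$. Since a product of logarithmic polynomials is a
logarithmic polynomial, both statements follow. \qed

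\subsection{Two examples}\label{sec-ex}
Two features of the theorems have no counterpart over a curve.

The first is the need to blow up the base, even for a flat family with normal
crossing discriminant. Consider the conics $x^2+t_1y^2+t_2z^2=0$ in $\bP^2$,
with the Fubini--Study form $\omega=c_1(\cO(1))$. Put
\[ \phi=\frac{|x|^2+|t_1y|^2+|t_2z|^2}{|x|^2+|y|^2+|z|^2},\qquad
I(t)=\int_{X_t}\log\phi\cdot\omega. \]
By adjunction, the relative tangent bundle has first Chern form
$\omega-dd^c\log\phi$. Hence $\lambda(\cO(1))\otimes\lambda(\cO(-1))^{-1}$ has
curvature $f_*(\omega^2)-dd^cI$, where $f$ is the projection to the base. The
first term has a bounded potential by Lemma~\ref{lem-pot}.

Suppose that the conclusion of Theorem~\ref{thm-quillen} held at $t=0$ for both
bundles. Then $I$ would differ from a pluriharmonic function by a bounded one.
Now $I$ stays bounded when one coordinate tends to zero and the other is fixed
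and nonzero: indeed $\phi\leq1$, and $\phi$ is at least a constant times the
squared distance to the node of the limit. As in the proof of
Theorem~\ref{thm-quillen}, the pluriharmonic function would extend to the
bidisc, so $I$ would be bounded near $0$. But $\phi=O(|t_1|+|t_2|)$ on $X_t$,
and so $I\to-\infty$ as $t\to0$.

The second feature is the presence of the coefficients $|g_j|^2$. Take a
semistable family of curves with one node along $t_1=0$. Suppose that on every
fiber $K\otimes E$ has $h^0=1$ and $h^1=0$. Let $s$ generate the direct image,
and let $g(t_2,\ldots,t_r)$ be its residue at the node. The proof of
Lemma~\ref{lem-gram} gives $\|s\|^2\asymp1+|g|^2L_1$, so
\[ \tau\asymp\frac{|t_1|^{2a}}{1+|g|^2L_1}. \]
The function $g$ can have zeros without vanishing identically. For example, let
the singular fibers be irreducible of arithmetic genus two, and let $E$ restrict
to nontrivial line bundles of degree zero. Then $g$ vanishes exactly where $E$
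becomes trivial on the normalization.

We do not obtain asymptotic expansions of the torsion, and we do not treat
non-projective families. Theorem~\ref{thm-quillen} applies to
$\Omega^p\otimes E$ for all $p$. Theorem~\ref{thm-main} is proved only for
$p=0$ and $p=n$, because the uniform estimate (\ref{eq-nakano}) is special to
these bidegrees.

\end{document}
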